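# The covering-radius threshold of generalized Zetterberg codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $s\ge3$, the generalized Zetterberg code of length $q^s+1$ over $\mathbb F_q$ has covering radius 2 or 3. For even $q$, the value was known when $s\le q/2$ and when $s\ge(2-o(1))q$. We locate the transition asymptotically: the radius is 2 for $s<q$, and it is 3 for $s\ge q+(4+o(1))q/\log_2q$. We also settle $q=8$ and $q=16$ completely, and obtain new ranges in odd characteristic. The main tool is an exponential Betti number bound for counting irreducible polynomials in an arbitrary affine space of polynomials.

## 1. Introduction

Let $q$ be a prime power and let $\xi\in\mathbb F_{q^{2s}}$ have order $q^s+1$. The generalized Zetterberg code is
$$C_s(q)=\Big\{(c_i)\in\mathbb F_q^{\,q^s+1}:\ \sum_i c_i\xi^i=0\Big\}.$$
Write $\rho_s(q)$ for its covering radius. Our $q$ is the $q_0$ of [XY].

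### Known results

Shi, Helleseth and Özbudak [SHO] and Shi, Li, Helleseth and Özbudak [SLHO] studied odd $q$. Xiong and Yan [XY] treated all $q$. They proved that $\rho_s(q)\in\{2,3\}$ for $s\ge2$. The exact value is known for $s=1$ and for even $s$. For odd $s\ge 3$, the ranges obtained in [XY] are as follows.

| | $\rho_s(q)=2$ | $\rho_s(q)=3$ |
|---|---|---|
| $q=2^m$ | $s\le q/2$ | $s\ge s_*(q)=2q-2q/m+O(1)$ |
| $q$ odd | $s<1+\frac12(\sqrt q-1/\sqrt q)$ | $s\ge q/\log_2q+O(1)$ |

In particular, $s_*(8)=15$ and $s_*(16)=27$. Radius 3 also passes from $s$ to its odd multiples. Among even $q$, only $q=2$ and $q=4$ are completely settled in [XY]. Xiong and Yan pose the values between the two columns as an open question.

The later paper [LLLS] concerns generalized covering radii. It also cites a 2026 paper of Shi, Helleseth and Özbudak on these codes. I have not seen that paper, and the elementary part (a) of Theorem 1 may overlap with it.

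### New results

For $0\le d<n$, put
$$\mathcal B(n,d)=2^n\sum_{j=0}^d2^j\binom{n-1}{j}.$$
Note that $\mathcal B(n,d)<6^n$.

**Theorem 1.** *Let $q=2^m\ge4$ and let $s\ge3$ be odd.*

**(a)** *If $s<q$, then $\rho_s(q)=2$.*

**(b)** *If $s=q+d$ with $d\geq 1$ and*
$$q^{(d-1)/4}>\mathcal B(s,d),\tag{1}$$
*then $\rho_s(q)=3$. Condition (1) holds if $m\ge12$ and $d\ge(11q+m)/(m-11)$. As $m\to\infty$, it holds for all $d\ge(4+o(1))q/m$.*

**(c)** *If $q\in\{8,16\}$, then $\rho_s(q)=3$ if and only if $s>q$.*

Thus the undetermined interval shrinks from length about $3q/2$ to length $O(q/\log q)$. For odd $s$ the minimum distance is 3 [XY, Theorem 1]. So $C_s(q)$ is quasi-perfect and maximal for every odd $s$ with $3\le s<q$, and this range is asymptotically best possible.

**Theorem 2.** *Let $q$ be a power of an odd prime $p$, and let $s\ge3$ be odd.*

**(a)** *Suppose some integer $N\ge s$ satisfies $N(2s-1)<q$ and $p\nmid\binom{(q+1)/2}{N}$. Then $\rho_s(q)=2$. This applies if $q=p$ and $s(2s-1)<p$. It also applies if $q=p^{2k+1}$ and $s\le\lfloor\sqrt{p/2}\rfloor p^k$.*

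**(b)** *For every odd $k\ge3$, we have $\rho_{kp}(p^2)=3$.*

For nonsquare $q$, part (a) enlarges the known range by a factor tending to $\sqrt2$ as $p\to\infty$. By part (b), the least odd $s$ with $\rho_s(p^2)=3$ lies between $p/2$ and $3p$. The previous upper bound had order $p^2/\log p$. In particular, the order $\sqrt q$ of the radius-2 range cannot be improved for general odd $q$.

### What remains open

I do not prove that $\rho_s(q)=3$ for all odd $s>q$ when $q\ge32$ is even, although I expect this. Theorem 1(b) improves on $s_*(q)$ only for large fields; its explicit form does so for $m\ge24$. For odd $q$, a wide gap remains.

### Methods and quoted results

Theorem 1(b) requires irreducible polynomials in a family far too thin for the Weil bound. We follow Sawin's approach [S1, S2] through varieties of ordered roots and vanishing cycles. His theorems do not apply directly, because our modulus $(X^q+X)^2$ is not squarefree and our degree is comparable to $q$. For the Betti numbers we use the Lefschetz and specialization method of Wan and Zhang [WZ], applied equivariantly.

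Theorem 2(a) uses the method of Stepanov and Stöhr–Voloch [SV]. For prime $q$, nearly the same range can be deduced from Mit'kin's character sum estimate [M].

We quote two criteria from [XY, Theorems 7 and 5], valid for $s\ge2$. Here $\operatorname{Tr}$ is the trace from $\mathbb F_{q^s}$ to $\mathbb F_q$.

**(E)** For even $q$, $\rho_s(q)=3$ if and only if some $\alpha\in\mathbb F_{q^s}\setminus\mathbb F_q$ satisfies $\operatorname{Tr}\alpha=0$ and $\operatorname{Tr}\frac1{1+b\alpha}\in\{0,1\}$ for all $b\in\mathbb F_q^*$.

**(O)** For odd $q$, $\rho_s(q)=3$ if and only if there is $\theta\in\mathbb F_{q^s}$ such that $\theta(\theta-b^2)$ is a nonzero square in $\mathbb F_{q^s}$ for all $b\in\mathbb F_q^*$.

## 2. Proof of Theorem 1(a) and (c)

Over a perfect field of characteristic 2, every polynomial is uniquely of the form $f=A^2+XB^2$. Then $f'=B^2$ and $f+Xf'=A^2$.

**Lemma 3.** *Let $q$ be even and let $s\ge3$ be odd. Then $\rho_s(q)=3$ if and only if some $\theta\in\mathbb F_{q^s}\setminus\mathbb F_q$ has characteristic polynomial*
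$$f=\prod_{i=0}^{s-1}(X+\theta^{q^i})=A^2+XB^2\qquad\text{with}\qquad X^q+X\mid AB .$$

*Proof.* Put $\theta=1/\alpha$ in (E). The polynomial $f$ has no root in $\mathbb F_q$, and $\operatorname{Tr}\frac1{\theta+b}=f'(b)/f(b)$ for $b\in\mathbb F_q$. Hence
$$\operatorname{Tr}\alpha=\frac{B(0)^2}{f(0)},\qquad \operatorname{Tr}\frac1{1+b\alpha}=1+\frac{bB(b)^2}{f(b)}=\frac{A(b)^2}{f(b)}.$$
So (E) says that $B(0)=0$ and that $A(b)B(b)=0$ for $b\ne0$. Since $A(0)\ne0$, this is the stated divisibility. ∎

**Proof of (a).** In Lemma 3, $B\ne0$ because $s$ is odd, and $A\ne0$ because $f(0)\ne0$. Both have degree at most $(s-1)/2$. Thus $\rho_s(q)=3$ forces $q\le\deg AB\le s-1$. ∎

**Proof of (c).** By (a) and the known values of $s_*(q)$, it suffices to give a suitable irreducible $f$ of each odd degree strictly between $q$ and $s_*(q)$. Put $T=X+X^2+X^4+\dots+X^{q/2}$, so that $T(T+1)=X^q+X$.

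| $q$ | $s$ | $f$ |
|---|---|---|
| 8 | 9 | $c(T+1)^2+XT^2$, where $c^3+c^2+1=0$ |
| 8 | 11 | $(X+1)^2(T+1)^2+X^3T^2$ |
| 8 | 13 | $(T+1)^2+X^5T^2$ |
| 16 | 17, 19, 21, 23 | $(T+1)^2+X^{s-16}T^2$ |
| 16 | 25 | $c(X^{10}+X^5+1)^2+X(X^{12}+X^2)^2$, where $c^4+c+1=0$ |

In each row $X^q+X$ divides $AB$. The polynomials $A$ and $B$ have no common root in $\mathbb F_q$, and $f(0)\neq0$, so $f$ has no root in $\mathbb F_q$. Irreducibility is a finite check by repeated squaring.

- For $s=9$, one finds $X^{8^9}\equiv X$ and $X^{8^3}\not\equiv X\pmod f$.
- For the six binary polynomials, one finds $X^{2^s}\equiv X\pmod f$. For $s=21$, also $\gcd(f,X^8+X)=1$ and $X^{2^7}\not\equiv X\pmod f$. So all six are irreducible over $\mathbb F_2$. They remain irreducible over $\mathbb F_q$ because $\gcd(s,m)=1$.
- For $s=25$, we have $f=g(X^5)$ with $g=Y^5+cY^4+cY^2+Y+c$. One finds $Y^{16^5}\equiv Y$ and $Y^{16}\not\equiv Y\pmod g$, so $g$ is irreducible. A root of $g$ has norm $c$, a generator of $\mathbb F_{16}^*$. The root is therefore not a fifth power in $\mathbb F_{16^5}$, and $g(X^5)$ is irreducible. ∎

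These computations are not used elsewhere in the paper.

## 3. An exponential Betti number bound

Cohomology is geometric, with coefficients in $\overline{\mathbb Q}_\ell$ for a prime $\ell$ different from the characteristic. We fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$.

Let $M_n\cong\mathbb A^n$ be the space of monic polynomials of degree $n$. The map
$$\pi:\mathbb A^n\to M_n,\qquad x\mapsto\prod_i(X-x_i),$$
is finite and flat. For an affine subspace $L\subseteq M_n$, put $Y_L=\pi^{-1}(L)$. This is an affine complete intersection of dimension $\dim L$, on which $S_n$ acts. Hence $H^i_c(Y_L)=0$ unless $\dim L\le i\le2\dim L$.

Fix a representation $V$ of $S_n$ and put
$$\mathcal F=(\pi_*\overline{\mathbb Q}_\ell\otimes V)^{S_n},\qquad h^i(L)=\dim H^i_c(L,\mathcal F)=\dim\big(H_c^i(Y_L)\otimes V\big)^{S_n}.$$

**Theorem 4.** *Let $k$ be an algebraically closed field of positive characteristic. Every affine subspace $L\subset M_n$ over $k$ of dimension $d<n$ satisfies*
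$$\sum_ih^i(L)\le2\dim V\sum_{j=0}^d2^j\binom{n-1}j .$$

*Proof.* **Step 1: reduction to the middle degree.** We use Deligne's weak Lefschetz theorem (see [K, WZ]). For a constructible sheaf on an affine space $L$ of dimension $d$ and a general hyperplane $L'\subset L$, the Gysin map
$$H_c^{i-2}(L',\mathcal F)(-1)\longrightarrow H_c^i(L,\mathcal F)\tag{2}$$
is surjective for $i\ge d+1$ and bijective for $i\ge d+2$. Indeed, extend the sheaf by zero to $\mathbb P^d$. For the inclusion $\iota$ of a general hyperplane, $\iota^!\mathcal F=\iota^*\mathcal F(-1)[-2]$. Artin vanishing on the affine complement then gives the claim.

Iterating (2) gives $h^{2d-j}(L)\le h^j(L_j)$ for some subspace $L_j$ of dimension $j$, for each $0\le j\le d$. So it suffices to prove
$$h^j(L)\le\Big(2^j\binom{n-1}j+1\Big)\dim V\qquad\text{whenever }\dim L=j<n.\tag{3}$$

**Step 2: reduction to a general subspace in characteristic zero.** Let $S$ be the spectrum of the ring of Witt vectors of $k$, with generic point $\eta$. Write $L$ as the graph of an affine map, and lift its coefficients to obtain a subspace $\mathcal L$ over $S$. Each coefficient has infinitely many lifts. We can therefore place $\mathcal L_{\bar\eta}$ in any prescribed dense open set of $j$-dimensional subspaces.

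The morphism $g:\pi^{-1}(\mathcal L)\to S$ is an affine flat complete intersection of relative dimension $j$, so $\overline{\mathbb Q}_\ell[j+1]$ is perverse on its source. By Gabber's affine Lefschetz theorem over a trait, $Rg_!$ is left t-exact [I]. Put $K=Rg_!\overline{\mathbb Q}_\ell$, and let $\iota$ be the inclusion of the closed point of $S$. Then $\iota^!K$ lies in degrees at least $j+1$, and $K_{\bar\eta}$ lies in degrees at least $j$.

The localization sequence now gives an $S_n$-equivariant injection
$$H^j_c(Y_L)=H^j(S,K)\hookrightarrow H^j(\eta,K)\subseteq H_c^j(Y_{\mathcal L_{\bar\eta}}).$$
This is the specialization principle of [WZ]. It now suffices to prove (3) for a general $L$ in characteristic zero, and we may work over $\mathbb C$.

**Step 3: the general subspace.** Iterate (2), starting from $M_n$. For general $L$ and $i>j$, this gives $h^i(L)=h^{i+2(n-j)}(M_n)$. Since $Y_{M_n}=\mathbb A^n$, we get $\sum_{i>j}h^i(L)\le\dim V$.

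The Lefschetz formula for automorphisms of finite order gives
$$\sum_i(-1)^ih^i(L)=\frac1{n!}\sum_{w\in S_n}\operatorname{tr}(w\mid V)\,\chi(Y_L^w).$$
So (3) will follow from
$$\frac1{n!}\sum_{w\in S_n}|\chi(Y_L^w)|\le2^j\binom{n-1}j.\tag{4}$$

Put $r=n-j\ge1$, and let $w$ have cycle lengths $l_1,\dots,l_c$. Then
$$Y_L^w=\Big\{z\in\mathbb A^c:\ \prod_i(X-z_i)^{l_i}\in L\Big\}.$$
The map $z\mapsto\prod(X-z_i)^{l_i}$ extends to a morphism $(\mathbb P^1)^c\to\mathbb P^n$. It pulls the hyperplane class back to $H=\sum l_it_i$, where $t_i$ is the point class of the $i$th factor.

By Bertini's theorem, the preimage of the closure of $L$ is smooth of codimension $r$ and transverse to all strata at infinity. It is empty if $c<r$. For $c\ge r$, the logarithmic Gauss–Bonnet formula gives
$$\chi(Y_L^w)=\int_{(\mathbb P^1)^c}\prod_i(1+t_i)\,\frac{H^r}{(1+H)^r}
=\sum_{a=r}^c(-1)^{a-r}\binom{a-1}{r-1}\,a!\,\sigma_a ,$$
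where $\sigma_a$ is the $a$th elementary symmetric function of $l_1,\dots,l_c$.

Since every $l_i\ge1$, we have $(a+1)\sigma_{a+1}\ge\sigma_a$ for $a<c$. The terms of the alternating sum are thus nondecreasing in absolute value, and
$$|\chi(Y^w_L)|\le\binom{c-1}{r-1}\,c!\,l_1\cdots l_c.$$

The number $c!\,l_1\cdots l_c$ counts the ways to order the cycles of $w$ and choose a starting point in each. A permutation with these extra data is the same as an ordering of $\{1,\dots,n\}$ cut into $c$ nonempty intervals. So the sum of $c!\,l_1\cdots l_c$ over all $w$ with $c$ cycles is $n!\binom{n-1}{c-1}$. The left side of (4) is therefore at most
$$\sum_{c}\binom{n-1}{c-1}\binom{c-1}{r-1}=2^{n-r}\binom{n-1}{r-1}=2^j\binom{n-1}{j}.\qquad∎$$

For $L$ defined over $\mathbb F_q$ and $\nu\ge1$, put
$$N_\nu(L)=\#\Big\{\theta\in\mathbb F_{q^{\nu n}}:\ \prod_{i=0}^{n-1}\big(X-\theta^{q^{\nu i}}\big)\in L\Big\}.$$

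**Corollary 5.** *Let $\dim L=d<n$ and $0<R<q^d$. Suppose that $N_\nu(L)=q^{\nu d}+O(R^\nu)$ as $\nu\to\infty$, with any implied constant. Then*
$$|N_1(L)-q^d|\le\mathcal B(n,d)\,R.$$

*Proof.* Let $\tau$ be an $n$-cycle and $F$ the Frobenius. Then $N_\nu(L)$ is the number of fixed points of $\tau F^\nu$ on $Y_L$, so
$$N_\nu(L)=\sum_i(-1)^i\operatorname{tr}\big(\tau F^\nu\mid H^i_c(Y_L)\big).$$
The trace of $\tau$ is $(-1)^a$ on the $a$th exterior power of the standard representation of $S_n$, and it is zero on every other irreducible representation. These exterior powers have total dimension $2^{n-1}$.

Decompose the cohomology under $S_n$ and apply Theorem 4. This gives $N_\nu(L)=\sum_\omega m_\omega\omega^\nu$, with distinct nonzero $\omega$ and nonzero integers $m_\omega$ such that $\sum|m_\omega|\le\mathcal B(n,d)$.

By hypothesis, the rational function $\sum_{\nu\geq1}(N_\nu(L)-q^{\nu d})z^\nu$ has no pole in $|z|<1/R$. Hence $\omega=q^d$ occurs with $m_\omega=1$, and every other $\omega$ satisfies $|\omega|\le R$. Take $\nu=1$. ∎

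The constants obtained for short intervals in [S1, WZ] grow at least like $n^n$. A constant of that size would be useless here, since $n>q$.

## 4. Cancellation over extension fields

In this section $q\ge4$ is even, $k=\overline{\mathbb F}_q$, and $n=q+d$ with $d\ge1$ odd. Put $\delta=(d-1)/2$.

Fix a partition $\mathbb F_q=I_0\sqcup I_1$ with $0\in I_0$ and $|I_0|=|I_1|=q/2$. Let $P_i=\prod_{b\in I_i}(X+b)$. Define $\epsilon=(\epsilon_b)_{b\in\mathbb F_q}$ by $\epsilon_b=0$ on $I_0$ and $\epsilon_b=1/b$ on $I_1$. Consider the linear conditions
$$f'(b)=\epsilon_bf(b)\qquad(b\in\mathbb F_q).\tag{5}$$
For $f=A^2+XB^2\in k[X]$, they say exactly that $P_1\mid A$ and $P_0\mid B$. In particular, **every nonzero solution of (5) has degree at least $q$.**

The solutions of degree at most $n$ form the vector space
$$W=\{P_1^2\,g(X^2)+XP_0^2\,h(X^2):\ \deg g,\deg h\le\delta\},$$
of dimension $d+1$. Its monic members of degree $n$ form an affine space $L$ of dimension $d$, defined over $\mathbb F_q$.

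**Proposition 6.** *For fixed $q$ and $n$, as $\nu\to\infty$,*
$$N_\nu(L)=q^{\nu d}+O\big(q^{\nu(3d+1)/4}\big).$$

Let $U=\mathbb P^1\setminus\mathbb F_q$. This is an affine curve, and it contains $\infty$. Define
$$\phi:U^n\to\mathbb A^q,\qquad\phi(x)=\Big(\sum_{i=1}^n\frac1{x_i+b}\Big)_{b\in\mathbb F_q},\qquad X_\epsilon=\phi^{-1}(\epsilon).$$
We will compare $X_\epsilon$ with the generic fibre of $\phi$.

Put $\mathbf P=(\mathbb P^1)^n$. For $x\in\mathbf P$, let $f_x=\prod_{x_i\ne\infty}(X+x_i)$. The map $x\mapsto[f_x]$ is the finite morphism $\mathbf P\to\mathbb P^n$ extending $\pi$. Hence
$$\overline Y=\{x\in\mathbf P:f_x\in W\}$$
is closed of dimension $d$, and $X_\epsilon=\overline Y\cap U^n$.

Let $\Gamma\subset\mathbf P\times\mathbb A^q$ be the graph of $\phi$. It is locally closed. Let $\mathcal G$ be the constant sheaf on $\Gamma$, extended by zero. The closed conditions $f_x'(b)=t_bf_x(b)$ hold at every $(x,t)\in\Gamma$. So $\mathcal G$ vanishes near $(x,\epsilon)$ whenever $x\notin\overline Y$.

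**Lemma 7.** *Let $I\subseteq\mathbb F_q$ and $a\le|I|$. The map*
$$U^a\to\mathbb A^I,\qquad z\mapsto\Big(\sum_i\frac1{z_i+b}\Big)_{b\in I},$$
*has injective differential wherever the $z_i$ are distinct.*

*Proof.* We may assume $|I|=a\ge1$. If the Jacobian is singular, then some nonzero differential
$$\sum_{b\in I}\lambda_b^2\,\mathrm d\Big(\frac1{X+b}\Big)=\Big(\sum_{b\in I}\frac{\lambda_b}{X+b}\Big)^2\mathrm dX$$
vanishes at every $z_i$. Its order is even at every point of $\mathbb P^1$. Counted with multiplicity, it has at most $2a$ poles and hence at most $2a-2$ zeros. So it has at most $a-1$ distinct zeros, a contradiction. ∎

**Lemma 8.** *Let $Z$ be the closed set of points of $\overline Y$ with fewer than $q$ distinct coordinates. Then $\dim Z\le\delta$.*

*Proof.* Stratify $Z$ by specifying which coordinates are equal to each other, and which are equal to each element of $\mathbb F_q$. Fix a nonempty stratum. Let $J$ be the set of elements of $\mathbb F_q$ that occur as coordinates. Among the distinct coordinate values in $U$, let $z_1,\dots,z_a$ be those of odd multiplicity, and let $\mu$ be the number of those of even multiplicity. Then $a<q-|J|$.

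For $b\notin J$, condition (5) says that $\sum_{i\le a}1/(z_i+b)$ equals a constant determined by the stratum. By Lemma 7, there are only finitely many possibilities for $(z_1,\dots,z_a)$. So the stratum has dimension at most $\mu$.

Take a point $x$ of the stratum, and delete all coordinates equal to one of those $\mu$ values. This divides $f_x$ by a square with no zero in $\mathbb F_q$, which preserves (5). So at least $q$ coordinates remain. Their number is odd and at most $n-2\mu$. Hence $n-2\mu\ge q+1$, that is, $\mu\le\delta$. ∎

**Lemma 9.** *If $x^0\in\mathbf P(k)$ has at least $q$ distinct coordinates, then $\mathcal G$ is universally locally acyclic over $\mathbb A^q$ near $(x^0,\epsilon)$.*

*Proof.* Let $J$ be the set of elements of $\mathbb F_q$ that occur as coordinates of $x^0$. Choose $q$ of the coordinate functions, labelled $y_b$ for $b\in\mathbb F_q$, so that their values $y_b^0$ at $x^0$ are distinct and satisfy
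$$y_b^0=b\quad(b\in J),\qquad y_b^0\in U\quad(b\notin J).$$

Let $u\in\mathbb A^q$ act on $\mathbf P$ by $x\mapsto x^u$. The action changes only the chosen coordinates, according to
$$\frac1{y_b^u+b}=\frac1{y_b+b}+u_b.$$
This is a Möbius transformation of $y_b$ that fixes $b$.

Let $\Omega\subset\mathbf P\times\mathbb A^q$ be the open set of pairs $(x,u)$ such that $y_b,y_b^u\notin\mathbb F_q\setminus\{b\}$ for all $b$. It contains $(x^0,0)$. The functions
$$\Delta_c(x,u)=u_c+\sum_{b\ne c}\Big(\frac1{y_b^u+c}-\frac1{y_b+c}\Big)\qquad(c\in\mathbb F_q)$$
are regular on $\Omega$ and vanish when $u=0$. On $\Omega$, we have $x\in U^n$ if and only if $x^u\in U^n$. In that case
$$\phi(x^u)=\phi(x)+\Delta(x,u).\tag{6}$$

Consider the matrix $(\partial\Delta_c/\partial u_b)$ at $(x^0,0)$. For $b\in J$, its $b$th column is the $b$th unit vector, because $y_b^0=b$ is fixed by the action. Its block with $b,c\notin J$ is invertible by Lemma 7. So the whole matrix is invertible.

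It follows that both maps
$$\alpha(x,u)=(x,\ \epsilon+\Delta(x,u)),\qquad\beta(x,u)=(x^u,\ \epsilon+\Delta(x,u))$$
are étale at $(x^0,0)$, since their Jacobians there are block triangular with invertible diagonal blocks. Both send $(x^0,0)$ to $(x^0,\epsilon)$, and they have the same projection to $\mathbb A^q$. By (6),
$$\beta^{-1}(\Gamma)=\alpha^{-1}(X_\epsilon\times\mathbb A^q).$$
Thus, étale locally and compatibly with the projection to $\mathbb A^q$, the sheaf $\mathcal G$ is pulled back from $\mathbf P$. Such a sheaf is universally locally acyclic [D1, Th. finitude, 2.16]. ∎

**Proof of Proposition 6.** Let $K=R\phi_!\overline{\mathbb Q}_\ell$. This is the direct image of $\mathcal G$ under the proper projection to $\mathbb A^q$. Let $\bar\eta$ be a geometric generic point of $\mathbb A^q$, and put
$$w=d+\delta+1=(3d+1)/2 .$$

*Comparison with the generic fibre.* Choose a morphism $\operatorname{Spec}k[[t]]\to\mathbb A^q$ sending the closed point to $\epsilon$ and the generic point to the generic point. This is possible because $k((t))$ has infinite transcendence degree over $k$. Let $\Phi$ be the complex of vanishing cycles of the pullback of $\mathcal G$. By Lemma 9 and the remark preceding Lemma 7, it is supported on $Z$.

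The special and generic fibres of $\mathcal G$ are sheaves with support of dimension at most $d$. So they lie in ${}^pD^{\le d}$. Nearby cycles are t-exact [I], and therefore $\Phi\in{}^pD^{\le d}$. Since $\dim Z\le\delta$, we obtain $H^i(\mathbf P,\Phi)=0$ for $i>d+\delta$. The vanishing cycles sequence gives
$$H^i(K_\epsilon)\xrightarrow{\ \sim\ }H^i(K_{\bar\eta})\qquad(i>w).\tag{7}$$

*The generic fibre.* Let $\widehat K$ be the Fourier–Deligne transform of $K$. We include the shift $[q]$, so that the transform is a t-exact equivalence [L]. By the Künneth formula,
$$\widehat K_\lambda=R\Gamma_c\Big(U,\mathcal L_\psi\Big(\sum_b\frac{\lambda_b}{X+b}\Big)\Big)^{\otimes n}[q].$$
For $\lambda\ne0$, the rational function has a simple pole, so its Artin–Schreier sheaf is geometrically nontrivial. Since $U$ is affine, only $H^1_c$ can be nonzero. Hence, away from the origin, $\widehat K$ is a sheaf placed in degree $n-q=d$.

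Let $j$ be the inclusion of $\mathbb A^q\setminus\{0\}$ and $\iota$ that of the origin. Then $j_!j^*\widehat K\in{}^pD^{\le d+q}$. Apply the inverse transform to the triangle $j_!j^*\widehat K\to\widehat K\to\iota_*\iota^*\widehat K$. This gives a triangle
$$K'\to K\to K''.$$
Here $K'\in{}^pD^{\le d+q}$, and $K''$ is geometrically constant with value $R\Gamma_c(U^n)(q)[2q]$. The map $K\to K''$ is defined over $\mathbb F_q$ and commutes with $S_n$ by functoriality.

The generic stalk of $K'$ lies in degrees at most $d$. So $H^i(K_{\bar\eta})\to H^i(K''_{\bar\eta})$ is an isomorphism for $i>d$. By (7), the map on stalks at $\epsilon$ gives isomorphisms
$$H_c^i(X_\epsilon)\cong H_c^{i+2q}(U^n)(q)\qquad(i>w),\tag{8}$$
compatible with Frobenius and with $S_n$.

*Counting.* Put $Q=q^\nu$, and let $\tau$ be an $n$-cycle. For every $i$, the Frobenius eigenvalues on both groups in (8) have absolute value at most $q^{i/2}$ [D2]. So the degrees $i\le w$ contribute $O(Q^{w/2})$ to the traces of $\tau F^\nu$. The trace formula gives
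$$\begin{aligned}\#\operatorname{Fix}(\tau F^\nu\mid X_\epsilon)&=Q^{-q}\,\#\operatorname{Fix}(\tau F^\nu\mid U^n)+O(Q^{w/2})\\&=Q^{-q}(Q^n+1-q)+O(Q^{w/2})\\&=Q^d+O(Q^{w/2}).\end{aligned}$$
These fixed points are the Frobenius tuples of the elements $\theta$ counted by $N_\nu(L)$, except possibly for $\theta\in\mathbb F_q\cup\{\infty\}$. The two counts thus differ by at most $q+1$. ∎

## 5. Proof of Theorem 1(b)

Take $n=s$, and take $L$ as in Section 4. Condition (1) forces $d>1$, so $q^{(3d+1)/4}<q^d$. Proposition 6, Corollary 5 and (1) give
$$N_1(L)\ge q^d-\mathcal B(s,d)\,q^{(3d+1)/4}>0.$$
So some $\theta\in\mathbb F_{q^s}$ has its characteristic polynomial $f=A^2+XB^2$ in $L$. In particular, $X^q+X=P_0P_1$ divides $AB$.

If $\theta$ were in $\mathbb F_q$, then $f'=(X+\theta)^{s-1}$ would have only one root. But $f'$ vanishes on $I_0$, and $|I_0|\ge2$. Hence $\theta\notin\mathbb F_q$, and Lemma 3 gives $\rho_s(q)=3$.

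It remains to check the two ranges. Since $\mathcal B(s,d)<6^s<2^{11s/4}$, condition (1) holds when $m(d-1)\ge11(q+d)$. This is the explicit range.

For the asymptotic range, suppose $d\ge4q/m$, so that $s/d\le1+m/4$. Then
$$\mathcal B(s,d)\le2^{s+d}(\mathrm es/d)^d\le2^q\big(\mathrm e(m+4)\big)^d .$$
So (1) holds as soon as
$$d\,\big(m-4\log_2(\mathrm e(m+4))\big)>4q+m .$$
This is a condition of the form $d\ge(4+o(1))q/m$. ∎

## 6. Proof of Theorem 2

**Part (a).** Suppose $\rho_s(q)=3$, and take $\theta$ as in (O). Let $f$ be its minimal polynomial over $\mathbb F_q$, of degree $t\mid s$. Since $s/t$ is odd, each $\theta(\theta-b^2)$ is already a square in $\mathbb F_{q^t}$. Taking norms, we see that
$$G(X)=f(0)f(X^2)$$
takes only nonzero square values on $\mathbb F_q$. It is squarefree of degree $2t$. So the smooth projective curve $y^2=G(x)$ has $2q$ affine rational points, all unramified over the $x$-line.

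Let $D^{(i)}$ be the Hasse derivatives with respect to $x$, and consider the function
$$\Theta=y^q-\sum_{i=0}^N(D^{(i)}y)\,(x^q-x)^i .$$
At a rational point over $x=b$, the function $y$ is a power series in $x-b$ with coefficients in $\mathbb F_q$. Taylor's formula gives $y^q=\sum_{i\ge0}(D^{(i)}y)(x^q-x)^i$ there. So $\Theta$ vanishes to order at least $N+1$ at each of the $2q$ points.

Expanding $y\,(G(x+h)/G(x))^{1/2}$ in powers of $h$ gives $D^{(i)}y=yR_i/G^i$. Here $R_i$ is a polynomial with
$$\deg R_i\le i(2t-1),\qquad R_i\equiv\binom{1/2}{i}(G')^i\pmod G .$$
Since $N<q$, we have $\binom{1/2}N\equiv\binom{(q+1)/2}N\not\equiv0\pmod p$. Also, $x^q-x$ is nonzero at each root of $G$. So at each of the $2t$ ramification points, the term $i=N$ has a pole of order exactly $2N-1$, and every other term has smaller pole order. In particular, $\Theta\ne0$.

The only other possible poles are the two points at infinity. Each has order at most $t+N(q-1)$, because $t\le N$. Comparing zeros and poles gives
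$$2q(N+1)\le2t(2N-1)+2\big(t+N(q-1)\big).$$
Thus $q\le N(2t-1)\le N(2s-1)$, a contradiction.

For $q=p$, take $N=s$. For $q=p^{2k+1}$, take $N=\lfloor\sqrt{p/2}\rfloor p^k$, so that $N(2s-1)<2N^2\le q$. Each of the $2k+1$ base-$p$ digits of $(q+1)/2$ is at least $(p-1)/2\ge\lfloor\sqrt{p/2}\rfloor$. Lucas' theorem then gives the binomial condition. ∎

**Part (b).** Let $q=p^2$, $E=\mathbb F_{p^k}$ and $K=\mathbb F_{p^{2k}}=\mathbb F_{q^k}$. Write $\bar z=z^{p^k}$ for $z\in K$. Since $k$ is odd, $\bar b=b^p$ for $b\in\mathbb F_q$.

Let $a$ generate $K^*$. For $c\in E$, put
$$P(X)=aX^p+\bar aX+c.$$
For $b\in\mathbb F_q$, we have $P(b)=a\bar b+\bar ab+c\in E$. We now choose $c$ so that $P$ is irreducible over $K$.

Take $\zeta\in\mathbb F_q^*$ with $\zeta^p=-\zeta$, and set
$$u=\frac{p^k-1}{p-1},\qquad v=\zeta a^u,\qquad\gamma=\bar av=\zeta\,(a\bar a)\,a^{u-1}.$$
Then $v^{p-1}=-\bar a/a$, so
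$$P(vX)=-\gamma\,(X^p-X-c/\gamma).$$
Since $0<u-1<p^k+1$, the element $a^{u-1}$ is not in $E$. Hence $\bar\gamma\ne-\gamma$, that is, $\operatorname{Tr}_{K/E}(1/\gamma)\ne0$. We can therefore choose $c\in E$ with $\operatorname{Tr}_{K/\mathbb F_p}(c/\gamma)\ne0$. For this $c$, the polynomial $P$ is irreducible by the Artin–Schreier criterion.

Let $\theta\in\mathbb F_{q^{kp}}$ be a root of $P$. For $b\in\mathbb F_q$, the norm of $\theta(\theta-b)$ to $K$ is $P(0)P(b)/a^2$. This is a nonzero square, because every element of $E^*$ is a square in $K$. Hence $\theta(\theta-b)$ is a nonzero square in $\mathbb F_{q^{kp}}$ for every $b\in\mathbb F_q$. Criterion (O) gives $\rho_{kp}(p^2)=3$. ∎
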